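\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\fmax}{f_{\rm max}}
\newcommand{\eop}{\hfill $\Box$}

\begin{document}

\centerline{\bf \Large On the weak neighborliness of centrally symmetric}
\vskip .05in
\centerline{\bf \Large polytopes and the limits of basis pursuit}

\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf MSC 2020 subject classifications:} Primary 52B05; secondary 52A23, 62J07, 94A12.\\
{\bf Keywords and phrases:} basis pursuit, centrally symmetric polytope, Crofton formula, Lasso, neighborliness, upper bound theorem.

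{\bf Abstract.} We study the fraction of $s$-sets of vertices that span a face of a centrally symmetric $n$-dimensional polytope with $2p$ vertices. For $s\le n/2$, the corresponding fraction can be one for polytopes without symmetry, and also for centrally symmetric simplicial spheres when antipodal pairs are left out. We show that for centrally symmetric polytopes it is exponentially small in $n$ once $s/n$ stays above $3/8$ and $p/n$ is large. For $s<n/2$ the exponent has the right order. Equivalently, for every design matrix, basis pursuit needs at least $(8/3-o(1))s$ observations to recover a typical signed $s$-sparse vector as $s$ and $p/s$ grow. For non-negative vectors $2s+1$ observations suffice.

\section{Introduction}\label{intro.section}

Let $X\in\R^{n\times p}$ be a matrix with columns $x_1,\ldots,x_p$. Given the noiseless observation $X\beta^0$, basis pursuit solves
\begin{equation}\label{bp.equation}
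\min\{\|b\|_1:\ b\in\R^p,\ Xb=X\beta^0\}.
\end{equation}
Whether $\beta^0$ is the unique solution depends only on its vector of signs. A \emph{signed model} of size $s$ is a vector $z\in\{-1,0,1\}^p$ with $s$ non-zero entries. We call $z$ \emph{recoverable} if it is the unique solution of (\ref{bp.equation}) for $\beta^0=z$. The quantity of interest is
$$Q(X,s):=\frac{\#\{\mbox{recoverable signed models of size }s\}}{2^s\binom ps}.$$
Recoverable models correspond to simplex faces of the centrally symmetric polytope ${\rm conv}(\pm x_1,\ldots,\pm x_p)$. The polytope is called weakly $s$-neighborly when $Q(X,s)$ is close to one.

We ask how large $s/n$ can be when $p\gg n$ and $X$ is chosen in the best possible way. Counting faces rules out ratios above $1/2$. The value $1/2$ is attained for non-negative vectors, and it is attained by symmetric simplicial spheres. We show that it cannot be attained, or approached, by any matrix. For each $\kappa>3/8$ there are positive constants $c$ and $C$ such that
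\begin{equation}\label{main.equation}
\sup_{X\in\R^{n\times p}}Q(X,s)\le Ce^{-cn}\qquad\mbox{whenever } s\ge\kappa n \mbox{ and } p\ge Cn
\end{equation}
(see Theorem \ref{main.theorem}). There are no conditions on $X$. In particular its columns may be highly correlated and of different lengths.

\subsection{The upper bound problem for symmetric polytopes}

Let $\fmax(n,2p;s-1)$ be the largest number of $(s-1)$-dimensional faces of a centrally symmetric $n$-polytope with $2p$ vertices. Without symmetry the analogous maximum is attained by the cyclic polytope (\citealp{McMullen70}), in which every set of at most $n/2$ vertices spans a face. \cite{NZ20} construct, for every $p\ge n\ge4$, a centrally symmetric simplicial $(n-1)$-sphere with $2p$ vertices in which every set of at most $n/2$ vertices without an antipodal pair is a face. Symmetric polytopes with many vertices cannot have this property (\citealp{MS68}, \citealp{LN06}).

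These negative results exhibit some missing faces, but they allow the missing faces to be very rare. \citet[Problem 4.7]{Novik19} asks for the limit as $p\to\infty$ of
\begin{equation}\label{density.equation}
\fmax(n,2p;s-1)\Big/\binom{2p}{s},\qquad 2<s\le n/2,
\end{equation}
or at least for better bounds on it. The upper bound recorded there, due to \cite{BN08}, tends to $1-2^{-n}$. It leaves open whether (\ref{density.equation}) is close to one in the whole range $s\le n/2$. We answer this in the negative: for $\kappa n\le s<n/2$ with $\kappa>3/8$, the logarithm of (\ref{density.equation}) is of exact order $-n$ (see Corollary \ref{polytope.corollary}).

\subsection{Sample sizes for basis pursuit}

For Gaussian matrices the threshold for $Q(X,s)\to1$ is known from \cite{Donoho06} and \cite{DT09}. It is $n\sim2s\log(p/n)$ when $p/n$ is large. The order $s\log(p/s)$ is necessary for every matrix if all $s$-sparse vectors are to be recovered (\citealp{LN06}, \citealp{FPRU10}), or if the recovery has to be stable (\citealp{DIPW10}).

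For exact recovery of most signed models the situation is different. \cite{BLN13} construct polytopes with $n=s^{1+o(1)}$, arbitrarily large $p$, and $Q(X,s)\to1$. Hence a lower bound on $n$ that holds for all matrices cannot grow with $p$. The upper bound theorem gives $n\ge(2-o(1))s$; see \cite{SH17} for its use in counting the models that the Lasso can select. For non-negative vectors this is sharp (\citealp{DT05}, and Example \ref{moment.example} below). Inequality (\ref{main.equation}) raises the constant from $2$ to $8/3$ for signed vectors. Table \ref{summary.table} summarizes the comparison.

\begin{table}[!htbp]
\centering
\begin{tabular}{l|l}
setting ($p/n$ large) & range of $s$\\
\hline
cyclic polytopes & all $s$-sets are faces for $s\le n/2$\\
symmetric spheres of \cite{NZ20} & all signed models are faces for $s\le n/2$\\
non-negative vectors, Vandermonde design & all are recovered for $s<n/2$\\
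\hline
signed vectors, any design & almost none are recovered\\
(Theorem \ref{main.theorem}) & for $s\ge\kappa n$, $\kappa>3/8$
\end{tabular}
\caption{The ratio $1/2$ and the effect of signs}
\label{summary.table}
\end{table}

\subsection{Notation and definitions}\label{notation.section}

For a signed model $z$ with support $S$, the following are equivalent (\citealp[Theorem 4.30]{FR13}):
\begin{itemize}
\item[(a)] $z$ is recoverable;
\item[(b)] $|\sum_{j\in S}z_jh_j|<\sum_{j\notin S}|h_j|$ for all $h\ne0$ with $Xh=0$;
\item[(c)] the columns $\{x_j\}_{j\in S}$ are linearly independent, and the row space of $X$ contains a vector $w$ with $w_j=z_j$ for $j\in S$ and $|w_j|<1$ for $j\notin S$.
\end{itemize}
A vector $w$ as in (c) is called a certificate. By (b), a recoverable model stays recoverable when some of its entries are set to zero. Therefore $Q(X,s)$ is non-increasing in $s$. Also by (b), enlarging the row space does not decrease $Q(X,s)$. For upper bounds we may thus assume that $p\ge n$ and that the row space $E\subset\R^p$ has dimension $n$.

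We equip $E$ with the Euclidean norm $\|w\|^2:=\sum_{j=1}^pw_j^2/p$. Its unit ball is $B$, and $\vol$ is the volume in $E$. The polytope
$$K:=E\cap[-1,1]^p$$
lies in $B$ and is defined by $2p$ linear inequalities.

Let $(J_i,\sigma_i)$, $i\ge1$, be independent and uniform on $\{1,\ldots,p\}\times\{-1,1\}$. Define $F_0:=K$ and
$$F_t:=\{w\in K:\ w_{J_i}=\sigma_i\mbox{ for }i=1,\ldots,t\}.$$
Let ${\cal R}_t$ be the event that $J_1,\ldots,J_t$ are distinct and that the signed model with entries $\sigma_i$ at the positions $J_i$ is recoverable. These events decrease in $t$. On ${\cal R}_t$ the set $F_t$ is a non-empty face of $K$. Moreover,
\begin{equation}\label{replacement.equation}
\PP({\cal R}_t)=Q(X,t)\prod_{i=0}^{t-1}(1-i/p).
\end{equation}

\subsection{Organization of the paper}

Section \ref{thin.section} introduces thin sets and shows that $F_t$ is typically close to a set of dimension $n-2t$. Section \ref{cost.section} bounds the cost of imposing new random signs on a thin set and states the main theorem. Section \ref{consequences.section} gives the consequences for polytopes and for the Lasso, and Section \ref{conclusion.section} discusses what remains open. The proofs are in Section \ref{proofs.section}. The classical results that they use are stated in Section \ref{tools.section}.

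\section{Thin faces}\label{thin.section}

We first explain where the number $n-2t$ comes from. Suppose that the columns of $X$ are closely spaced points on a smooth curve. A certificate is then a function on the curve with an extremum at each selected point. Each point fixes a value and nearly fixes a derivative, so it uses up two dimensions. For a general matrix there is no curve and there are no derivatives. We show that the same count nevertheless holds, in the following approximate sense.

\begin{definition}\label{thin.definition}
Let $d\ge0$ and $0<\theta<1$. A set $F\subset E$ is $(d,\theta)$-thin if there is a subspace $U\subset E$ with $\dim U\le d+\theta n$ such that $F$ is covered by at most $e^{\theta n}$ translates of $U+\theta B$.
\end{definition}

The first step is a metric form of the upper bound theorem. It does not use symmetry.

\begin{lemma}\label{tube.lemma}
Let $K\subset B$ be a polytope defined by at most $2p$ linear inequalities, where $p\ge n$, and let $\eta:=\sqrt{n/p}$. Then
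$$\sum_F\vol(F+\eta B)\le45^n\,\vol(B),$$
where the sum is over all non-empty faces of $K$.
\end{lemma}

There are at least $\eta^{-2t}$ signed models of size $t\le n$. By Lemma \ref{tube.lemma}, the $\eta$-neighborhood of the face of a typical one has relative volume at most $\eta^{2t}$, up to a factor exponential in $n$. A flat piece of codimension $2t$ behaves in the same way. For convex sets there is a converse.

\begin{lemma}\label{volume.lemma}
For each $0<\theta<1$ there is a constant $\eta_0(\theta)\in(0,1)$ with the following property. Let $0<\eta\le\eta_0(\theta)$ and $0\le d\le n$. If $F\subset E$ is non-empty, compact and convex, and
$$\vol(F+\eta B)\le100^n\,\eta^{n-d}\,\vol(B),$$
then $F$ is $(d,\theta)$-thin.
\end{lemma}

\begin{corollary}\label{thin.corollary}
Let $0<\theta<1$, $p\ge n/\eta_0(\theta)^2$ and $0\le t\le n/2$. Then
$$\PP\bigl({\cal R}_t\mbox{ holds and }F_t\mbox{ is not }(n-2t,\theta)\mbox{-thin}\bigr)\le2^{-n}.$$
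\end{corollary}

\section{The cost of random signs}\label{cost.section}

We again start with an informal calculation. Let $w$ be the point of smallest norm in $F_t$ and let $y:=\|w\|^2$. A new constraint asks us to move a random coordinate $w_J$ to a random sign. The expected squared distance to be covered is $1+y$. In a space of dimension $n-2t$ the average leverage of a coordinate is $n-2t$. This suggests that $y$ grows at least at the rate $(1+y)/(n-2t)$, and hence that
$$1+y\ge\sqrt{n/(n-2s)}$$
after $s$ steps. Since $y\le1$ on $K$, we would get $s\le3n/8$.

This calculation ignores that leverages are unequal, and that $F_t$ is only thin and not flat. To deal with the first point we replace the squared norm by the potential
$$\Psi(w):=\frac1p\sum_{j=1}^pG(w_j^2),\qquad G(y):=\frac1{1-\log(1+y)},\quad 0\le y\le1.$$
To deal with the second we add the constraints in batches. For a compact set $F\subset K$ write $\psi(F):=\min_{w\in F}\Psi(w)$, with $1/\psi(\emptyset):=0$. Note that
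\begin{equation}\label{range.equation}
1-\log2\le1/\psi(F)\le1\qquad\mbox{for }F\ne\emptyset .
\end{equation}

\begin{lemma}\label{step.lemma}
Let $F\subset K$ be non-empty, compact, convex and $(d,\theta)$-thin, and put $u:=d+\theta n$. Let $0<\varepsilon\le1/10$ and let the integer $1\le m\le n$ satisfy
\begin{equation}\label{batch.equation}
256\,\theta n/\varepsilon^2\le m\le\varepsilon^2u/64 .
\end{equation}
Define $F':=\{w\in F:\ w_{J_i}=\sigma_i\mbox{ for }i=1,\ldots,m\}$. Then, with probability at least $1-2\exp(-\varepsilon^2m/256)$,
$$\frac1{\psi(F)}-\frac1{\psi(F')}\ge(1-9\varepsilon)\frac mu .$$
\end{lemma}

\begin{remark}
The proof uses that expected leverage equals dimension, whatever the distribution of the design. The same fact underlies the distribution-free lower bounds for least squares in \cite{Mourtada22}.
\end{remark}

By (\ref{range.equation}), $1/\psi$ can decrease by at most $\log2$ before the face becomes empty. By Corollary \ref{thin.corollary} and Lemma \ref{step.lemma}, $s$ constraints decrease it by about $\int_0^s(n-2t)^{-1}dt$. This integral equals $\log2$ at $s=3n/8$.

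\begin{theorem}\label{main.theorem}
For every $\kappa>3/8$ there are constants $c>0$ and $C\ge1$, depending only on $\kappa$, such that for all $n\ge1$, $p\ge Cn$, $\kappa n\le s\le p$ and $X\in\R^{n\times p}$,
$$Q(X,s)\le Ce^{-cn}.$$
\end{theorem}

\begin{remark}\label{samplesize.remark}
Let $s\to\infty$ and $p/s\to\infty$. If $Q(X,s)$ stays away from zero along a sequence of matrices, then $n\ge(8/3-o(1))s$. Indeed, otherwise we may pass to a subsequence and add zero rows so that $n/s$ tends to a positive constant below $8/3$, and then Theorem \ref{main.theorem} applies. By conditioning, the theorem also covers any random design that is independent of the signed model.
\end{remark}

\begin{example}\label{moment.example}
The random signs are essential, as the classical moment curve shows. Take distinct reals $\tau_1,\ldots,\tau_p$ and $x_j:=(1,\tau_j,\ldots,\tau_j^{n-1})^T$. Let $1\le|S|=s\le(n-1)/2$. For small $\delta>0$ the vector with entries
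$$w_j:=1-\delta\prod_{i\in S}(\tau_j-\tau_i)^2$$
is a certificate for the model with all signs on $S$ positive. The columns in $S$ are linearly independent. Thus all non-negative $s$-sparse vectors are recovered, and $Q(X,s)\ge2^{-s}$.
\end{example}

\section{Consequences for polytopes and for the Lasso}\label{consequences.section}

\begin{corollary}\label{polytope.corollary}
Let $\kappa>3/8$, let $c$ and $C$ be as in Theorem \ref{main.theorem}, and let $p\ge Cn$. For $\kappa n\le s\le n$,
$$\fmax(n,2p;s-1)\le Ce^{-cn}\,2^s\binom ps\le Ce^{-cn}\binom{2p}s .$$
For $1\le s\le(n-1)/2$ one has $\fmax(n,2p;s-1)\ge\binom ps$. Hence, for $n$ large and $\kappa n\le s<n/2$, both the lower and the upper limit of (\ref{density.equation}) as $p\to\infty$ lie between $2^{-n/2}$ and $e^{-cn/2}$.
\end{corollary}

\begin{remark}
The spheres of \cite{NZ20} have $2^s\binom ps$ faces of dimension $s-1$ for all $s\le n/2$. In the range $\kappa n\le s\le n/2$, symmetric polytopes therefore fall short of symmetric spheres by an exponential factor. It also follows that no argument which applies to all symmetric simplicial spheres can prove Corollary \ref{polytope.corollary}.
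\end{remark}

For a response $Y\in\R^n$ and a tuning parameter $\lambda>0$, the Lasso minimizes $\|Y-Xb\|_2^2/n+2\lambda\|b\|_1$ over $b\in\R^p$. We call a signed model \emph{selectable} if it is the sign vector of the unique minimizer for some $Y$ and some $\lambda$.

\begin{corollary}\label{lasso.corollary}
Under the conditions of Theorem \ref{main.theorem}, at most a fraction $Ce^{-cn}$ of the signed models of size $s$ are selectable.
\end{corollary}

For the other models, a unique Lasso solution never has the correct signs, however large the coefficients and however small the noise.

\section{Conclusion}\label{conclusion.section}

Centrally symmetric polytopes with many vertices are not weakly neighborly beyond three eighths of their dimension. This settles whether they can match cyclic polytopes and symmetric spheres on most vertex sets up to half the dimension: they cannot. It also gives the order of the logarithm of the density (\ref{density.equation}) in the upper part of the range in Novik's problem. For basis pursuit, unknown signs raise the required sample size by a factor of at least $4/3$ relative to the non-negative case, for every design.

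We have not determined the exact limit of (\ref{density.equation}), and Theorem \ref{main.theorem} says nothing about $s\le3n/8$. We do not claim that $3/8$ is optimal. The proof charges for the prescribed values of the certificate, but not for the second constraint that each selected vertex brings along. If these second constraints could be charged as well, the informal calculation of Section \ref{cost.section} would give $1/3$. We have no proof of this.

\section{Proofs}\label{proofs.section}

\subsection{Proofs for Section \ref{thin.section}}

{\bf Proof of Lemma \ref{tube.lemma}.}
For $0\le k\le n$ let $\Lambda_k$ be the random $k$-dimensional affine subspace of Lemma \ref{crofton.lemma}. That lemma gives, for each non-empty face $F$,
\begin{equation}\label{steiner.equation}
\frac{\vol(F+\eta B)}{\vol(B)}=\sum_{k=0}^n\binom nk\eta^k\,\PP(\Lambda_k\cap{\rm relint}\,F\ne\emptyset).
\end{equation}

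Fix an affine subspace $\Lambda$ of dimension $k$. If $\Lambda$ meets ${\rm relint}\,F$, then $F\cap\Lambda$ is a non-empty face of $K\cap\Lambda$, and $F$ is the smallest face of $K$ that contains it. So different such $F$ give different faces of $K\cap\Lambda$. The polytope $K\cap\Lambda$ has dimension at most $k$ and at most $2p$ facets. By Lemma \ref{ubt.lemma}, the number of such $F$ is at most
$$2^{k+1}\sum_{i\le k/2}\binom{2p}i\le2^{k+1}\Bigl(\frac pn\Bigr)^{k/2}\Bigl(1+\frac np\Bigr)^{2p}\le2^{k+1}\eta^{-k}e^{2n}.$$
In the first inequality we used that $(p/n)^{k/2}(n/p)^i\ge1$ for $i\le k/2$. Summing (\ref{steiner.equation}) over $F$ now gives
$$\sum_F\frac{\vol(F+\eta B)}{\vol(B)}\le2e^{2n}\sum_{k=0}^n\binom nk2^k=2(3e^2)^n\le45^n.$$
\eop

{\bf Proof of Lemma \ref{volume.lemma}.}
Let $D:=(F+\eta B)-(F+\eta B)$. This is a symmetric convex body. It contains $2\eta B$ and a translate of $F$. By Lemma \ref{rs.lemma},
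$$\vol(D)\le400^n\eta^{n-d}\vol(B).$$
Let ${\cal E}$ be the ellipsoid that Lemma \ref{pisier.lemma} associates with $D$, and let $a\ge1$ be the constant of that lemma. Then ${\cal E}$ is covered by at most $e^{an}$ translates of $D$. Since $D+\eta B\subset2D$, we obtain
\begin{equation}\label{ellipsoid.equation}
\vol({\cal E}+\eta B)\le e^{an}\vol(2D)\le(800e^a)^n\eta^{n-d}\vol(B).
\end{equation}

Put $r:=\theta^2/a<1$. Let $U$ be the span of the principal axes of ${\cal E}$ whose semi-lengths exceed $r$, and let $k:=\dim U$. Then ${\cal E}\subset U+rB$. By Lemma \ref{pisier.lemma} with $t=a/\theta$, the body $D$ is covered by at most $e^{\theta n}$ translates of
$$(a/\theta){\cal E}\subset U+\theta B.$$
The same is then true for $F$.

It remains to bound $k$. The set ${\cal E}+\eta B$ contains the ellipsoid with semi-axes $r$ in $U$ and semi-axes $\eta$ in $U^\perp$. Its volume is therefore at least $r^n\eta^{n-k}\vol(B)$. Comparing with (\ref{ellipsoid.equation}) we find
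$$(k-d)\log(1/\eta)\le n\log(800e^a/r).$$
Hence $k\le d+\theta n$ as soon as $\eta\le\eta_0(\theta):=\bigl(\theta^2/(800ae^a)\bigr)^{1/\theta}$.
\eop

{\bf Proof of Corollary \ref{thin.corollary}.}
For a recoverable model $z$, let $F(z)$ be the face of $K$ on which $w_j=z_j$ for all $j$ in the support of $z$. If $F(z)=F(z')$ for two recoverable models, then a certificate of $z$ lies in $F(z')$. This forces $z'$ to be a restriction of $z$, and by symmetry $z=z'$. So the faces $F(z)$ are distinct.

Let $\eta:=\sqrt{n/p}\le\eta_0(\theta)$. The first $t$ draws produce a given signed model of size $t$ with probability $t!/(2p)^t\le\eta^{2t}$. Lemma \ref{tube.lemma} thus gives
$$\EE\bigl[\vol(F_t+\eta B)\,1_{{\cal R}_t}\bigr]\le45^n\eta^{2t}\vol(B).$$
By Markov's inequality, the probability that ${\cal R}_t$ holds and $\vol(F_t+\eta B)>100^n\eta^{2t}\vol(B)$ is at most $2^{-n}$. Now apply Lemma \ref{volume.lemma} with $d=n-2t$.
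\eop

\subsection{Proofs for Section \ref{cost.section}}

{\bf Proof of Lemma \ref{step.lemma}.}
On $[0,1]$ we have $1\le G\le G(1)=1/(1-\log2)<4$, and
$$G'=\frac{G^2}{1+y},\qquad G''=\frac{G^2(2G-1)}{(1+y)^2}>0,\qquad\Bigl(\frac G{1+y}\Bigr)'=\frac{G(G-1)}{(1+y)^2}\ge0 .$$
Let $w$ minimize $\Psi$ over $F$ and write $\psi:=\Psi(w)\in[1,4]$. Define
$$\omega_j:=G'(w_j^2)\in[1,9],\qquad h_j:=\frac{G(w_j^2)}{1+w_j^2}\in[1,2],\qquad\|v\|_\omega^2:=\frac1p\sum_{j=1}^p\omega_jv_j^2 .$$
The function $G$ was chosen so that
\begin{equation}\label{identities.equation}
h_j(1+w_j^2)=G(w_j^2),\qquad h_j^2(1+w_j^2)=\omega_j .
\end{equation}

{\it Step 1: the potential controls the displacement.}
Let $w+v\in F$. Since $G$ is convex,
$$G((w_j+v_j)^2)\ge G(w_j^2)+\omega_j(2w_jv_j+v_j^2).$$
Since $F$ is convex and $w$ is a minimizer, $\sum_j\omega_jw_jv_j\ge0$. Hence
\begin{equation}\label{pythagoras.equation}
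\Psi(w+v)\ge\psi+\|v\|_\omega^2 .
\end{equation}

{\it Step 2: a test functional.}
Define the random linear functional
$$L(v):=\sum_{i=1}^mh_{J_i}(\sigma_i-w_{J_i})\,v_{J_i},\qquad v\in E,$$
and let $L^0:=L-\EE L$. If $w+v\in F'$, then $v_{J_i}=\sigma_i-w_{J_i}$ for all $i\le m$, so that
$$L(v)=T:=\sum_{i=1}^mh_{J_i}(\sigma_i-w_{J_i})^2 .$$
The terms of $T$ are independent and lie in $[0,8]$. By (\ref{identities.equation}) each has mean $\psi$. Lemma \ref{mcdiarmid.lemma} gives
\begin{equation}\label{T.equation}
\PP\bigl(T\le m(\psi-\varepsilon)\bigr)\le\exp(-\varepsilon^2m/32).
\end{equation}
For each fixed $v\in E$ we have
\begin{equation}\label{mean.equation}
|\EE L(v)|=\frac mp\Bigl|\sum_{j=1}^ph_jw_jv_j\Bigr|\le2m\|v\|_\omega ,
\end{equation}
and, again by (\ref{identities.equation}),
$$\EE L^0(v)^2\le\frac mp\sum_{j=1}^ph_j^2(1+w_j^2)v_j^2=m\|v\|_\omega^2 .$$
For a subspace $V\subset E$ let $\|L^0\|_V:=\sup\{L^0(v):\ v\in V,\ \|v\|_\omega\le1\}$. Summing the last display over a basis of $V$ that is orthonormal for $\|\cdot\|_\omega$, we get
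\begin{equation}\label{leverage.equation}
\EE\|L^0\|_V\le\sqrt{m\dim V}.
\end{equation}

{\it Step 3: the functional is small on short displacements.}
Put
$$\rho:=(1-4\varepsilon)\,\psi\sqrt{m/u}.$$
By thinness, $F-w$ is covered by sets $c_k+U+\theta B$, $k=1,\ldots,N$, where $N\le e^{\theta n}$, $c_k\in E$ and $\dim U\le u$. Let
$$V_k:=\{v\in(F-w)\cap(c_k+U+\theta B):\ \|v\|_\omega\le\rho\},\qquad Z_k:=\sup_{v\in V_k}L^0(v).$$
We discard the indices for which $V_k$ is empty. Let $\Pi$ be the projection of $E$ onto $U$ that is orthogonal for $\|\cdot\|_\omega$. Each $v\in V_k$ can be written as
$$v=\Pi v+(I-\Pi)c_k+(I-\Pi)e,\qquad\|e\|\le\theta .$$
Here $\|\Pi v\|_\omega\le\rho$ and $\|(I-\Pi)e\|_\omega\le\|e\|_\omega\le3\theta$. Therefore
$$Z_k\le\rho\|L^0\|_U+L^0((I-\Pi)c_k)+3\theta\|L^0\|_E .$$
The middle term has mean zero. By (\ref{leverage.equation}),
$$\EE Z_k\le\rho\sqrt{mu}+3\theta\sqrt{mn}.$$

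Every $v\in F-w$ has $|v_j|\le2$ for all $j$, so each term of $L(v)$ lies in $[-8,8]$. Changing one pair $(J_i,\sigma_i)$ therefore changes $Z_k$ by at most $16$. Lemma \ref{mcdiarmid.lemma}, the union bound and the lower bound in (\ref{batch.equation}) give
\begin{equation}\label{Z.equation}
\PP\Bigl(\max_kZ_k\ge\rho\sqrt{mu}+3\theta\sqrt{mn}+\varepsilon m\Bigr)\le e^{\theta n-\varepsilon^2m/128}\le e^{-\varepsilon^2m/256}.
\end{equation}

{\it Step 4: conclusion.}
Suppose that neither of the events in (\ref{T.equation}) and (\ref{Z.equation}) occurs. This has probability at least $1-2\exp(-\varepsilon^2m/256)$. Assume that $w+v\in F'$ for some $v$ with $\|v\|_\omega\le\rho$. Then $v$ belongs to some $V_k$. Using (\ref{mean.equation}) and $\rho\sqrt{mu}=(1-4\varepsilon)\psi m$, we find
$$m(\psi-\varepsilon)<T=L(v)<2m\rho+(1-4\varepsilon)\psi m+3\theta\sqrt{mn}+\varepsilon m ,$$
that is,
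$$4\varepsilon\psi<2\varepsilon+2\rho+3\theta\sqrt{n/m}.$$
By (\ref{batch.equation}) and $m\le n$,
$$2\rho\le8\sqrt{m/u}\le\varepsilon,\qquad3\theta\sqrt{n/m}\le3\theta n/m\le\varepsilon .$$
This gives $\psi<1$, a contradiction.

Thus every $v$ with $w+v\in F'$ has $\|v\|_\omega>\rho$. Write $x:=(1-4\varepsilon)^2m/u$, so that $\rho^2=\psi^2x$. By (\ref{pythagoras.equation}),
$$\frac1{\psi(F')}\le\frac1{\psi(1+\psi x)} ,$$
and this is also true if $F'$ is empty. Since $\psi x\le4m/u\le\varepsilon$,
$$\frac1\psi-\frac1{\psi(F')}\ge\frac x{1+\psi x}\ge(1-8\varepsilon)(1-\varepsilon)\frac mu\ge(1-9\varepsilon)\frac mu .$$
\eop

{\bf Proof of Theorem \ref{main.theorem}.}
By decreasing $\kappa$ we may assume that $3/8<\kappa<1/2$. Then
$$\int_0^\kappa\frac{dx}{1-2x}=\frac12\log\frac1{1-2\kappa}>\log2 .$$
We can therefore choose first $\varepsilon\in(0,1/10]$ small, then an integer $M$ large, and then $\theta>0$ small, all depending only on $\kappa$, such that
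\begin{equation}\label{choice1.equation}
\frac\kappa M\le\frac{\varepsilon^2(1-2\kappa)}{64},\qquad\theta\le\frac{\varepsilon^2\kappa}{512M},
\end{equation}
and
\begin{equation}\label{choice2.equation}
(1-9\varepsilon)\sum_{l=0}^{M-1}\frac{\kappa/M}{1-2\kappa l/M+\theta}>\log2 .
\end{equation}
Define
$$m:=\lfloor\kappa n/M\rfloor,\qquad t_l:=lm,\qquad u_l:=n-2t_l+\theta n,\qquad l=0,\ldots,M .$$
Then $t_M\le\kappa n\le s$ and $u_l\ge(1-2\kappa)n$. By (\ref{choice2.equation}) and continuity, there is an $n_0=n_0(\kappa)$ such that for $n\ge n_0$ we have $m\ge\kappa n/(2M)$ and
\begin{equation}\label{budget.equation}
(1-9\varepsilon)\sum_{l=0}^{M-1}\frac m{u_l}>\log2 .
\end{equation}
For such $n$, (\ref{choice1.equation}) shows that condition (\ref{batch.equation}) holds with $u=u_l$ for every $l$. Assume that $n\ge n_0$ and $p\ge n/\eta_0(\theta)^2$.

For $l=0,\ldots,M-1$ define two events. Let ${\cal A}_l$ be the event that ${\cal R}_{t_l}$ holds and $F_{t_l}$ is not $(n-2t_l,\theta)$-thin. Let ${\cal B}_l$ be the event that $F_{t_l}$ is non-empty and $(n-2t_l,\theta)$-thin, and that
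\begin{equation}\label{slow.equation}
\frac1{\psi(F_{t_l})}-\frac1{\psi(F_{t_{l+1}})}<(1-9\varepsilon)\frac m{u_l}.
\end{equation}
By Corollary \ref{thin.corollary}, $\PP({\cal A}_l)\le2^{-n}$. Conditionally on the first $t_l$ draws, the set $F_{t_l}$ is fixed and the next $m$ draws are independent and uniform. Lemma \ref{step.lemma} therefore gives $\PP({\cal B}_l)\le2\exp(-\varepsilon^2m/256)$.

On ${\cal R}_{t_M}$ all events ${\cal R}_{t_l}$ hold and all sets $F_{t_l}$ are non-empty. The left-hand sides of (\ref{slow.equation}) then telescope, and by (\ref{range.equation}) their sum is at most $\log2$. In view of (\ref{budget.equation}), inequality (\ref{slow.equation}) holds for some $l<M$. For this $l$, either ${\cal A}_l$ or ${\cal B}_l$ occurs. Hence
$$\PP({\cal R}_{t_M})\le3Me^{-c_1n},\qquad c_1:=\frac{\varepsilon^2\kappa}{512M}.$$

Finally, assume also that $p\ge2n/c_1$. Then
$$\prod_{i=0}^{t_M-1}(1-i/p)\ge e^{-t_M^2/p}\ge e^{-c_1n/2}.$$
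By (\ref{replacement.equation}) and the monotonicity of $Q(X,\cdot)$,
$$Q(X,s)\le Q(X,t_M)\le3Me^{-c_1n/2}.$$
The theorem follows with $c:=c_1/2$ and
$$C:=\max\{3M,\ 2/c_1,\ \eta_0(\theta)^{-2},\ e^{cn_0}\}.$$
The last entry makes the bound trivial for $n<n_0$.
\eop

\subsection{Proofs for Section \ref{consequences.section}}

{\bf Proof of Corollary \ref{polytope.corollary}.}
The maximum $\fmax(n,2p;s-1)$ is attained by a simplicial centrally symmetric polytope, by the usual perturbation of the vertices (\citealp[proof of Proposition 2.2]{BN08}). Let $\pm x_1,\ldots,\pm x_p$ be its vertices.

An $(s-1)$-dimensional face has $s$ vertices, and it is cut out by a supporting hyperplane $\{x:\ v^Tx=1\}$. Its vertices are therefore linearly independent and contain no antipodal pair. They define a signed model of size $s$ with certificate $X^Tv$. Different faces give different models, so there are at most $Q(X,s)2^s\binom ps$ such faces. Theorem \ref{main.theorem} and the inequality $2^s\binom ps\le\binom{2p}s$ give the upper bound.

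Conversely, by (c) in Subsection \ref{notation.section}, a recoverable model of size $s$ gives an $(s-1)$-dimensional face. Take the matrix of Example \ref{moment.example}, which has rank $n$. The case $s=1$ of that example shows that all $2p$ points $\pm x_j$ are vertices. The general case gives $\binom ps$ faces of dimension $s-1$. The last statement follows because $\binom ps/\binom{2p}s\to2^{-s}$ as $p\to\infty$.
\eop

{\bf Proof of Corollary \ref{lasso.corollary}.}
Let $\hat\beta$ be the unique minimizer of the Lasso criterion. Any $b$ with $Xb=X\hat\beta$ and $\|b\|_1\le\|\hat\beta\|_1$ is a minimizer too, so $b=\hat\beta$. Thus $\hat\beta$ is the unique solution of (\ref{bp.equation}) for $\beta^0=\hat\beta$. Its sign vector is then recoverable, and Theorem \ref{main.theorem} applies.
\eop

\section{Geometric and probabilistic inequalities}\label{tools.section}

We state here the classical results in the form in which they were used. Throughout, $B$ is the unit ball of an $n$-dimensional Euclidean space.

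\begin{lemma}\label{crofton.lemma}
For $0\le k\le n$, let $\Lambda_k$ be distributed according to the motion invariant measure on $k$-dimensional affine subspaces, restricted to those that meet $B$ and normalized. For every non-empty compact convex $F\subset B$ and every $\eta>0$,
$$\frac{\vol(F+\eta B)}{\vol(B)}=\sum_{k=0}^n\binom nk\eta^k\,\PP(\Lambda_k\cap F\ne\emptyset).$$
The probabilities do not change when $F$ is replaced by its relative interior.
\end{lemma}

{\bf Proof.} By Steiner's formula, $\vol(F+\eta B)$ is a polynomial in $\eta$. The coefficient of $\eta^k$ is a constant times the intrinsic volume $V_{n-k}(F)$. By Crofton's formula, $V_{n-k}(F)$ is a constant times $\PP(\Lambda_k\cap F\ne\emptyset)$. See \cite{SW08} for both formulas. The constants depend only on $n$ and $k$, and taking $F=B$ identifies them.

For the last statement, fix $x\in{\rm relint}\,F$. For $0<\gamma<1$ the set $x+\gamma(F-x)$ lies in ${\rm relint}\,F$ and has intrinsic volume $\gamma^{n-k}V_{n-k}(F)$. Let $\gamma\uparrow1$.
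\eop

\begin{lemma}\label{ubt.lemma}
A polytope of dimension at most $k$ with at most $q$ facets has at most $2^{k+1}\sum_{i\le k/2}\binom qi$ non-empty faces.
\end{lemma}

{\bf Proof.} The bound increases with $k$ and $q$, so we may assume that the dimension is $k\ge1$ and that there are exactly $q$ facets. By the upper bound theorem (\citealp{McMullen70}), the number of faces is largest for the polar of a cyclic polytope. This polar is simple and has at most $2\sum_{i\le k/2}\binom{q-k-1+i}{i}\le2\sum_{i\le k/2}\binom qi$ vertices. Each vertex lies in $2^k$ faces, and each non-empty face contains a vertex.
\eop

\begin{lemma}[\citealp{RS57}]\label{rs.lemma}
For a convex body $A$ in dimension $n$, $\vol(A-A)\le\binom{2n}n\vol(A)\le4^n\vol(A)$.
\end{lemma}

\begin{lemma}[{\citealp[Chapter 7]{Pisier89}}]\label{pisier.lemma}
There is an absolute constant $a\ge1$ such that every origin-symmetric convex body $D$ in dimension $n$ admits a centered ellipsoid ${\cal E}$ with the following property. For all $t\ge1$, $D$ is covered by at most $e^{an/t}$ translates of $t{\cal E}$, and ${\cal E}$ is covered by at most $e^{an/t}$ translates of $tD$.
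\end{lemma}

\begin{lemma}[\citealp{McDiarmid89}]\label{mcdiarmid.lemma}
Let $Z$ be a function of $m$ independent random variables that changes by at most $b$ when one of them is changed. Then for all $x>0$, each of $\PP(Z-\EE Z\ge x)$ and $\PP(Z-\EE Z\le-x)$ is at most $\exp(-2x^2/(mb^2))$.
\end{lemma}

\end{document}
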